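\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gcm}{\mathfrak{g}_{CM}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Carnot groups with infinite-dimensional center]{Hypoelliptic heat kernels on Carnot groups with infinite-dimensional center}
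\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypoelliptic Brownian motion on a Carnot group of arbitrary step over an abstract Wiener space, allowing every layer to be infinite-dimensional. H\"ormander's condition is then insufficient for smoothness: the heat kernel measure can be singular to all of its nontrivial translates. We prove that this measure satisfies a Poincar\'e inequality if and only if the semigroup satisfies the Driver--Melcher gradient bound, and that both hold if and only if the adjoint action of the Cameron--Martin algebra is by Hilbert--Schmidt operators. Under this condition we obtain integration by parts formulae of all orders and a complete Cameron--Martin theorem: translates by the Cameron--Martin subgroup are equivalent, all other translates are singular, and the action of the subgroup is ergodic.
\end{abstract}
\maketitle
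\tableofcontents

\section{Introduction}

Driver, Eldredge and Melcher \cite{DEM} showed that the hypoelliptic heat kernel measure on a Heisenberg-like group $W\times C$ is smooth in the same strong sense as a Gaussian measure. It is quasi-invariant under a Cameron--Martin subgroup, and it admits integration by parts of every order with weights in every $L^p$. Quasi-invariance had been obtained earlier by Baudoin, Gordina and Melcher \cite{BGM} from the curvature-dimension inequalities of \cite{BG}. The elliptic theory was developed in \cite{DG,Mel09,Dobbs}.

In these hypoelliptic results the group has step two and $\dim C<\infty$, so the noise misses only finitely many directions. The last section of \cite{DEM} asks about infinite-dimensional centers, where there is no reference measure, and about groups of higher step. For the corresponding elliptic questions see \cite[Section 9]{DG}.

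The present paper removes both restrictions. Once infinitely many directions have to be reached through brackets, the bracket condition no longer decides the matter. We identify one further algebraic condition under which the Gaussian picture holds in every step. We show that it is necessary and sufficient for the basic functional inequalities, and that without it quasi-invariance can fail in every direction.

\subsection{Heat kernel measures on finite-dimensional Carnot groups}

Let $P_t$ be the heat semigroup of a finite-dimensional Carnot group, $\nu_t$ its heat kernel measure, and $\nabla$ the horizontal gradient. Here $\nu_t$ always has a smooth positive density. Driver and Melcher \cite{DM} for the Heisenberg group, and Melcher \cite{Mel08} in general, proved that for $q>1$
\begin{equation}\label{e.grad}
|\nabla P_tF|\le K_q\,(P_t|\nabla F|^q)^{1/q}.
\end{equation}
The case $q=2$ implies the Poincar\'e inequality
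\begin{equation}\label{e.poin}
\Var_{\nu_t}(F)\le C_P\,t\int|\nabla F|^2\,d\nu_t .
\end{equation}
The endpoint $q=1$ of \eqref{e.grad} is due to H.-Q.~Li \cite{Li} on the Heisenberg group, and has recently been extended to Lie groups of polynomial growth \cite{LY}.

The constants in these theorems depend on the group, and that dependence is what matters in infinite dimensions. Constants independent of the dimension have been found for particular families by tensorization and projection \cite{GL,BGS}. Our results include finite-dimensional groups, and they determine exactly which families of bounded step have bounded $K_2$ or bounded $C_P$.

\subsection{Carnot groups over an abstract Wiener space}

Let $(W,H,\mu)$ be an abstract Wiener space; see \cite{Bog}. Fix an orthonormal basis $\{e_i\}$ of $H$ such that each $\langle\cdot,e_i\rangle$ extends continuously to $W$. If $T$ is a continuous $k$-linear map from $W^k$ to a Hilbert space, then
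\begin{equation}\label{e.HS}
\sum_{i_1,\dots,i_k}\|T(e_{i_1},\dots,e_{i_k})\|^2=\int_{W^k}\|T\|^2\,d\mu^{\otimes k}<\infty .
\end{equation}

\begin{definition}
A \textbf{Carnot algebra over $(W,H,\mu)$} is a direct sum $\g=W_1\oplus\dots\oplus W_s$, where $W_1=W$ and $W_2,\dots,W_s$ are separable Hilbert spaces, with a continuous Lie bracket such that $[W_j,W_k]\subset W_{j+k}$. Here $W_k=0$ for $k>s$. The \textbf{Carnot group} $G$ is the set $\g$ with the Baker--Campbell--Hausdorff product. Its identity is $\e=0$, and $x^{-1}=-x$. We write $x^{(k)}$ for the component of $x$ in $W_k$, and $\delta_rx=\sum_k r^kx^{(k)}$ for the dilations.
\end{definition}

The groups of \cite{DEM} with continuous bracket are those with $s=2$ and $\dim W_2<\infty$. For other aspects of infinite-dimensional Carnot groups see \cite{EGLL}.

By \eqref{e.HS}, the iterated bracket extends to a bounded operator on the Hilbert tensor power,
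\[
\pi_k:H^{\otimes k}\to W_k,\qquad \pi_k(h_1\otimes\dots\otimes h_k)=[h_1,[h_2,\dots,[h_{k-1},h_k]\dots]].
\]

\begin{definition}
Let $H_k$ be the range of $\pi_k$, with the Hilbert norm $|X|=\min\{|c|:\pi_kc=X\}$. In particular $H_1=H$. The \textbf{Cameron--Martin algebra} is the orthogonal sum $\gcm=H_1\oplus\dots\oplus H_s$. The same set, viewed in $G$, is the \textbf{Cameron--Martin subgroup} $G_{CM}$. \textbf{H\"ormander's condition} is the statement that $\gcm$ is dense in $\g$.
\end{definition}

In finite dimensions these are the norms used to construct Popp's measure \cite{Mont}. In the setting of \cite{DEM} we recover $G_{CM}=H\times C$. From now on, $|X|$ always denotes the norm of $\gcm$. For $\lambda\in\g^*$ we write $|\lambda|_*$ for the norm of its restriction to $\gcm$.

Expanding commutators shows that in any representation $\pi_kc$ acts as
\[
\sum(\ell_kc)_{i_1\dots i_k}\,e_{i_1}\cdots e_{i_k},
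\]
where $\ell_k$ is a signed sum of $2^{k-1}$ permutations of the tensor factors. In particular $[\pi_jc,\pi_kc']=\pi_{j+k}(\ell_jc\otimes c')$. So the bracket is bounded on $\gcm\otimes\gcm$, and $G_{CM}$ is a topological group. The definition of the norms also gives
\begin{equation}\label{e.row}
\Big|\sum_i[e_i,X_i]\Big|^2\le\sum_i|X_i|^2,\qquad X_i\in\gcm .
\end{equation}
The following companion of \eqref{e.row} is not automatic.

\begin{definition}
Let $\kappa=\kappa(G)\in[0,\infty]$ be the best constant in
\begin{equation}\label{e.col}
\sum_i|[e_i,X]|^2\le\kappa\,|X|^2,\qquad X\in\gcm .
\end{equation}
\end{definition}

The number $\kappa$ depends only on the Hilbert space $H$ and on the kernels of the maps $\pi_k$, not on the norms of the $W_k$. On a finite-dimensional group of step two it is the parameter of the same name in \cite{BG}, provided the second layer is given the norm of $H_2$.

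\begin{remark}\label{r.ricci}
The operator $\ad_X$ on $\gcm$ satisfies
\[
\sum_i|[e_i,X]|^2\le\|\ad_X\|_{HS}^2=\sum_k\|\ad_X\pi_k\|_{HS}^2\le\sum_{k\le s}4^{k-1}\kappa^k|X|^2 .
\]
By the closed graph theorem, $\kappa<\infty$ if and only if every $\ad_X$ is Hilbert--Schmidt. There is also a geometric reading. In an orthonormal basis $\{f_a\}$ of $\gcm$, the Ricci curvature of the left-invariant Riemannian metric of $G_{CM}$ is given by the usual expression $\frac14\sum_{a,b}\langle[f_a,f_b],X\rangle^2-\frac12\|\ad_X\|^2_{HS}$. The first term is always bounded by a multiple of $|X|^2$. Thus $\kappa<\infty$ says that this curvature is bounded below.
\end{remark}

\begin{example}
By \eqref{e.row}, the bracket $H\otimes H_k\to H_{k+1}$ is a contraction, so its squared Hilbert--Schmidt norm is at most its rank. Hence $\kappa\le\max_{k\ge2}\dim W_k$.
\end{example}

\begin{example}[Graph groups]\label{ex.graph}
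Take a graph with vertex set $\mathbb N$ and maximal degree $D\le\infty$. Let $H=\ell^2$ and $W=\{x:\sum 2^{-i}x_i^2<\infty\}$. Let $\g$ be the closed Lie algebra generated by $W$ in the Hilbert tensor algebra truncated at level $s\geq2$, modulo the closed ideal generated by the $[e_i,e_j]$ with $i,j$ not adjacent. Then
\[
D/2\le\kappa\le(s-1)D .
\]
For the lower bound, $|[e_i,e_j]|^2=1/2$ on each edge. For the upper bound, elements of different multidegrees in the $e_i$ are orthogonal, and an element of $H_k$ of fixed multidegree commutes with all but $kD$ of the $e_i$.
\end{example}

\begin{example}[Mapping groups]\label{ex.map}
Let $\mathfrak n=\bigoplus\mathfrak n_k$ be a finite-dimensional Carnot algebra with group $N$. Let $\g=\mathfrak n\otimes\mathcal A$, where $\mathcal A$ is the algebra of real power series $\sum a_nx^n$ with $\sum(1+n)^2a_n^2<\infty$. Thus $G$ is a group of analytic maps from $(-1,1)$ to $N$. Let $\mathcal F_k$ be the Hilbert space with reproducing kernel $e^{kxy}$, in which the monomials are orthogonal and $|x^n|^2=n!/k^n$. Take $H=\mathfrak n_1\otimes\mathcal F_1$, so that the noise is a Bargmann--Fock field. The multinomial theorem gives $H_k=\mathfrak n_k\otimes\mathcal F_k$, and
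\[
\sum_{j\ge0}\Big|\frac{x^j}{\sqrt{j!}}\,x^n\Big|^2_{\mathcal F_{k+1}}=\sum_{j\ge0}\frac{(n+j)!}{j!\,(k+1)^{n+j}}=\Big(1+\frac1k\Big)|x^n|^2_{\mathcal F_k}.
\]
Hence $\kappa(G)\le2\kappa(N)<\infty$. Here every layer is infinite-dimensional and the brackets have none of the sparsity of Example \ref{ex.graph}.
\end{example}

\begin{notation}
Let $\cD$ be the space of Fr\'echet smooth functions on $G$ which, together with each of their derivatives, grow at most polynomially. For $X\in\g$ and $F\in\cD$ put
\[
\tilde XF(x)=\frac{d}{dr}\Big|_0F(x\cdot rX),\qquad \hat XF(x)=\frac{d}{dr}\Big|_0F(rX\cdot x).
\]
Let $|\nabla_kF|=\sup\{|\tilde XF|:X\in H_k,\ |X|\le1\}$ for $1\le k\le s$, and let $|\nabla_0F|=|F|$. For $I=(i_1,\dots,i_k)$ write $\tilde e_I=\tilde e_{i_1}\cdots\tilde e_{i_k}$ and $\nabla^kF=(\tilde e_IF)_I$. By \eqref{e.HS}, $\nabla^kF$ takes values in $H^{\otimes k}$ and has polynomial growth. We have $|\nabla F|=|\nabla_1F|$ and
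\begin{equation}\label{e.lift}
\widetilde{\pi_kc}\,F=\langle\ell_kc,\nabla^kF\rangle,\qquad c\in H^{\otimes k}.
\end{equation}
Finally, let $L=\sum_i\tilde e_i^{\,2}=\int\tilde w^2\,\mu(dw)$ and $\hat L=\int\hat w^2\,\mu(dw)$.
\end{notation}

\begin{definition}
Let $B$ be a Brownian motion in $W$, with coordinates $B^i$. The \textbf{hypoelliptic Brownian motion} $g_t$ solves the Stratonovich equation $dg_t=g_t\circ dB_t$ with $g_0=\e$. Its law $\nu_t$ is the \textbf{heat kernel measure}, and $P_tF(x)=\E F(xg_t)$. The laws of $yg_t$ and $g_ty$ are denoted by $y\nu_t$ and $\nu_ty$.
\end{definition}

\subsection{Summary of results}

Our first result (Theorem \ref{t.equiv}) holds on every Carnot group:
\[
\kappa<\infty\iff\text{\eqref{e.grad} holds for all }q>1\iff\text{\eqref{e.poin} holds}.
\]
The optimal constants satisfy
\[
c(s)\,\kappa^{1/(s+1)}\le C_P\le K_2^2\le C(s,\kappa),
\]
with no dependence on the dimension of any layer.

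When $\kappa<\infty$ we prove a Cameron--Martin theorem together with its converse (Theorem \ref{t.CM}):
\[
y\nu_T\sim\nu_T\quad\text{if }y\in G_{CM},\qquad\qquad y\nu_T\perp\nu_T\quad\text{if }y\in G\setminus G_{CM}.
\]
The same holds for right translations, and $G_{CM}$ acts ergodically. The measure is also smooth in the sense of \cite{DEM}. For all $X_1,\dots,X_m\in\gcm$, Theorem \ref{t.ibp} gives
\[
\int\tilde X_1\cdots\tilde X_mF\,d\nu_T=\int F\,\psi_T^{X_1,\dots,X_m}\,d\nu_T,\qquad \psi_T^{X_1,\dots,X_m}\in\bigcap_{p<\infty}L^p(\nu_T).
\]

H\"ormander's condition cannot replace the hypothesis $\kappa<\infty$. On the step-two group of a graph in which every vertex has infinite degree, the single point $g_1$ determines the whole path $B|_{[0,1]}$, and $y\nu_1\perp\nu_1$ for every $y\ne\e$ (Theorem \ref{t.sing}). This includes the free step-two group on infinitely many generators. For step-two groups of regular graphs, finiteness of $\kappa$ is therefore also necessary for quasi-invariance.

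The proofs use no density and do not invert the Malliavin matrix. In Section \ref{s.first} we transfer a small fraction of a derivative to the noise by an explicit polynomial shift, which has the desired effect only on average. Integration by parts with a remainder is an idea we take from Hairer and Mattingly \cite{HM}. Here the remainder spreads over all the layers, and we remove it by comparing the layers at several time scales. Higher derivatives are treated in Section \ref{s.ibp}, using the fact that a Wiener chaos of order $n$ is a sum of terms each of which ignores one of $n+1$ given time intervals.

\section{Brownian motion and the adjoint action}\label{s.ad}

We first recall the construction of $g_t$, which follows \cite{DG,Mel09}. Put $\Phi(z)=z/(1-e^{-z})$, so that $\frac{d}{dr}|_0(x\cdot rw)=\Phi(\ad_x)w$. The It\^o form of the equation is
\[
dg_t=\Phi(\ad_{g_t})\,dB_t+\frac12\int_W\frac{d^2}{dr^2}\Big|_0(g_t\cdot rw)\,\mu(dw)\,dt .
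\]
The coefficients in layer $k$ are continuous polynomials in the lower layers. By \eqref{e.HS}, the equation is solved by successive Hilbert space valued It\^o integrals.

Let $g^N$ be the solution driven by $\sum_{i\le N}B^ie_i$. It is a Brownian motion on the finite-dimensional subgroup $G_N$ whose Lie algebra is generated by $e_1,\dots,e_N$. Since $\sum_{i\le N}\langle w,e_i\rangle e_i\to w$ in every $L^p(\mu;W)$, induction on the layer gives $\E\sup_{t\le T}\|g^N_t-g_t\|_\g^p\to0$ for all $p<\infty$. The following standard identities therefore pass from $g^N$ to $g$. They do not require $\kappa<\infty$.

\begin{enumerate}
\item[(B1)] The increment $g_r^{-1}g_t$ is a function of the increments of $B$ on $[r,t]$ and has law $\nu_{t-r}$. The measure $\nu_t$ is invariant under inversion, and $\delta_r$ maps it to $\nu_{r^2t}$.
\item[(B2)] $P_t$ preserves $\cD$, with bounds locally uniform in $t$, and for $F\in\cD$
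\[
F(g_T)=P_TF(\e)+\sum_i\int_0^T(\tilde e_iP_{T-t}F)(g_t)\,dB^i_t .
\]
If $F$ is a continuous polynomial, then $P_tF=e^{tL/2}F$ and $\E F(g_tx)=e^{t\hat L/2}F(x)$. These series are finite, because $L$ and $\hat L$ lower the degree by two. Degrees are always measured by the dilations.
\item[(B3)] Put $b_{r,t}=\Ad(g_t^{-1}g_r)$ for $r\le t$. For a path $v$ in $\g$, let $\mathcal I(v)$ be the endpoint of the solution of $\dot y=yv$, $y_0=\e$. If $u\in L^2([0,t];H)$, then shifting $B$ by $\int_0^\cdot u$ replaces $g_t$ by $g_t\,\mathcal I(r\mapsto b_{r,t}u_r)$. In particular, the Malliavin derivative of $F(g_1)$ in the direction $u$ is $(\tilde YF)(g_1)$, where $Y=\int_0^1b_{r,1}u_r\,dr$.
\end{enumerate}
The map $\mathcal I$ is a finite sum of iterated integrals of brackets. So it is continuous from $L^1([0,t];\gcm)$ to $G_{CM}$.

\begin{notation}
For a Hilbert space $E$, let $\cP_n(E)$ be the sum of the $E$-valued Wiener chaoses of $B|_{[0,1]}$ of orders at most $n$. By hypercontractivity, the norms $\|\cdot\|_p$ with $2\le p<\infty$ are equivalent on $\cP_n(E)$, with constants depending only on $n$ and $p$; see \cite[Chapter 5]{Janson}. When $\kappa<\infty$, the letter $C$ denotes a constant depending only on $s$, on an upper bound for $\kappa$, and on the exponents and orders in the statement at hand.
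\end{notation}

The operators $b_{r,t}$ are bounded on $\g$, but in general not on $\gcm$. The next lemma is the substitute. It is the only place where \eqref{e.col} is used directly.

\begin{lemma}\label{l.chaos}
Suppose $\kappa<\infty$. Let $0\le r\le t\le1$ and let $b$ be $b_{r,t}$ or its inverse. If $U\in\cP_n(\gcm)$, then $bU\in\cP_{n+s}(\gcm)$ and $\|bU\|_2\le C\|U\|_2$.
\end{lemma}

\begin{proof}
Let $b^N$ be defined from $g^N$, and put $A_i=\ad_{e_i}$. Consider the operators
\[
\mathcal R\Big(\sum_i e_i\otimes X_i\Big)=\sum_{i\le N}A_iX_i,\qquad \mathcal CX=\sum_{i\le N}e_i\otimes A_iX,\qquad S=\mathcal{RC}=\sum_{i\le N}A_i^2
\]
between $H\otimes\gcm$ and $\gcm$. By \eqref{e.row} and \eqref{e.col}, their norms are at most $1+\kappa$. As a function of $t$,
\begin{equation}\label{e.b}
db^N_{r,t}=\Big(-\sum_{i\le N}A_i\,dB^i_t+\frac12S\,dt\Big)b^N_{r,t}.
\end{equation}
The inverse solves the same equation with the factors in the opposite order and $A_i$ replaced by $-A_i$. Each $A_i$ raises the layer, so Picard iteration terminates. Thus $b^N$ is a sum of boundedly many terms of the form
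\begin{equation}\label{e.term}
\sum_{i_1,\dots,i_m\le N}M_{i_1\dots i_m}\int_{0<t_1<\dots<t_m<1}\varphi(t_1,\dots,t_m)\,dB^{i_1}_{t_1}\cdots dB^{i_m}_{t_m}.
\end{equation}
Here $m<s$, the function $\varphi$ is deterministic with $|\varphi|\le1$, and $M_{i_1\dots i_m}$ is a product, in a fixed order, of $A_{i_1},\dots,A_{i_m}$ and fewer than $s$ copies of $S$.

We may assume that $U$ is a single multiple integral with symmetric kernel $u$. Apply \eqref{e.term} to $U$ and use the product formula \cite[Proposition 1.1.3]{Nualart}. The result is a combination of multiple integrals indexed by subsets $J\subset\{1,\dots,m\}$, with coefficients bounded in terms of $n$ and $s$. The kernel indexed by $J$ is obtained by contracting the variables $(t_l,i_l)$, $l\in J$, with $|J|$ variables of $u$.

For fixed times, this contraction acts on the discrete indices by
\[
H^{\otimes J}\otimes\gcm\to H^{\otimes J^c}\otimes\gcm,\qquad (X_{i_J})_{i_J}\mapsto\Big(\sum_{i_J}M_{i_1\dots i_m}X_{i_J}\Big)_{i_{J^c}} .
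\]
Read the factors of $M_{i_1\dots i_m}$ from right to left. This map is then a composition of copies of $S$, one copy of $\mathcal R$ for each $l\in J$, and one copy of $\mathcal C$ for each $l\notin J$, all tensored with identities. Its norm is at most $(1+\kappa)^{2s}$. By the Cauchy--Schwarz inequality in the contracted times, the kernel has $L^2$ norm at most $(1+\kappa)^{2s}\|\varphi\|_2\|u\|_2$.

Hence $b^NU\in\cP_{n+s}(\gcm)$ and $\|b^NU\|_2\le C\|U\|_2$, uniformly in $N$. Since $b^NU\to bU$ in $L^1(\mathbb P;\g)$, any weak limit point of $b^NU$ in $\cP_{n+s}(\gcm)$ equals $bU$.
\end{proof}

By (B1), the $k$th layer of $b_{r,t}h$ has the law of $(t-r)^{(k-1)/2}(b_{0,1}h)^{(k)}$ when $h\in H$. So the lemma gives
\begin{equation}\label{e.small}
\|b_{r,t}h-h\|_2\le C|h|\sqrt{t-r},\qquad h\in H,\quad 0\le r\le t\le1 .
\end{equation}

\section{A first-order smoothing estimate}\label{s.first}

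Throughout this section $\kappa<\infty$, $1<q\le2$, and $p$ is the exponent conjugate to $q$.

\begin{proposition}\label{p.step}
There are $\gamma<1$ and $C$, depending only on $s,\kappa,q$, such that for $F\in\cD$, $\theta>0$ and $1\le k\le s$,
\begin{equation}\label{e.step}
\theta^{k/2}|\nabla_kP_\theta F|\le\gamma\,\theta^{k/2}(P_\theta|\nabla_kF|^q)^{1/q}+C\sum_{\substack{0\le j\le s\\ j\ne k}}\theta^{j/2}(P_\theta|\nabla_jF|^q)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
By dilation and left translation, it suffices to take $\theta=1$ and to work at $\e$. Let $X=\pi_kc$, where $c$ has finitely many nonzero coordinates and $|c|\le1$. Such vectors are dense in the unit ball of $H_k$.

Divide $[0,1]$ into $k$ equal intervals $I_1,\dots,I_k$, numbered from right to left. Write $B^i(I)$ for the increment of $B^i$ on $I$, and set
\begin{align*}
u_r&=(-1)^{k-1}k^k\,1_{I_k}(r)\sum c_{i_1\dots i_k}B^{i_1}(I_1)\cdots B^{i_{k-1}}(I_{k-1})\,e_{i_k},\\
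\Xi&=(-1)^{k-1}k^k\sum c_{i_1\dots i_k}B^{i_1}(I_1)\cdots B^{i_k}(I_k),\qquad Y=\int_0^1b_{r,1}u_r\,dr .
\end{align*}
The shift $u$ is supported in $I_k$ and does not depend on the increments of $B$ there. Gaussian integration by parts and (B3) give
\[
\E[(\tilde YF)(g_1)]=\E[\Xi\,F(g_1)].
\]
By Lemma \ref{l.chaos} and hypercontractivity, $\|\Xi\|_p$, $\|Y\|_p$ and $\|b_{0,1}X\|_p$ are at most $C$.

We claim that $\E Y^{(k)}=X$. By \eqref{e.b}, the part of $b_{r,1}$ that raises the layer by $k-1$ is
\[
(-1)^{k-1}\sum A_{j_1}\cdots A_{j_{k-1}}\int_{r<t_{k-1}<\dots<t_1<1}dB^{j_{k-1}}_{t_{k-1}}\cdots dB^{j_1}_{t_1},
\]
plus terms in chaoses of order less than $k-1$. The latter are orthogonal to $u_r$. For $r\in I_k$, the It\^o isometry now gives
\[
\E(b_{r,1}u_r)^{(k)}=k^k\,k^{-(k-1)}\sum c_{i_1\dots i_k}A_{i_1}\cdots A_{i_{k-1}}e_{i_k}=kX .
\]
Integrating over $I_k$ proves the claim.

We have $\tilde XP_1F(\e)=\E[(\widetilde{b_{0,1}X}\,F)(g_1)]$. Therefore, for $0<\varepsilon<1$,
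\begin{equation}\label{e.rem}
\tilde XP_1F(\e)=\varepsilon\,\E[\Xi\,F(g_1)]+\E[(\tilde RF)(g_1)],\qquad R=b_{0,1}X-\varepsilon Y .
\end{equation}
Every layer of $R$ has $L^p$ norm at most $C$. In layer $k$,
\[
R^{(k)}=(1-\varepsilon)X-\varepsilon(Y^{(k)}-X),
\]
and the last term has mean zero. In a Hilbert space, Taylor's formula gives
\[
|a+v|^p\le|a|^p+p|a|^{p-2}\langle a,v\rangle+p^2(|a|+|v|)^{p-2}|v|^2 .
\]
Hence $\E|R^{(k)}|^p\le(1-\varepsilon)^p+C\varepsilon^2$. Fix $\varepsilon$ so small that the right side equals $\gamma^p$ with $\gamma<1$. H\"older's inequality in \eqref{e.rem} then gives \eqref{e.step}.
\end{proof}

The constant $C$ in \eqref{e.step} is large, so the inequality cannot be iterated at one time scale. However, different layers carry different powers of $\theta$, and this is enough.

\begin{theorem}\label{t.first}
For $F\in\cD$, $T>0$ and $1\le k\le s$,
\[
|\nabla_kP_TF|\le C\,T^{-k/2}(P_T|F|^q)^{1/q}.
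\]
\end{theorem}

\begin{proof}
Fix $x\in G$. For $0\le j\le s$ define
\[
N_j(t)=\big(P_{T-t}|\nabla_jP_tF|^q\big)^{1/q}(x),\qquad m_j=\sup_{0<t\le T}t^{j/2}N_j(t).
\]
Each $m_j$ is finite because $F\in\cD$. Jensen's inequality gives $m_0\le(P_T|F|^q)^{1/q}(x)$. So it suffices to show that $m_k\le Cm_0$, and we may assume that not all $m_j$ vanish.

Let $0<r<1$ and $\theta=r^2t$. Apply \eqref{e.step} to $P_{t-\theta}F$ and take the norm of $L^q(x\nu_{T-t})$. This yields
\[
\theta^{k/2}N_k(t)\le\gamma\,\theta^{k/2}N_k(t-\theta)+C\sum_{j\ne k}\theta^{j/2}N_j(t-\theta).
\]
Taking the supremum over $t$, we get
\[
r^km_k\le(1-r^2)^{-s/2}\Big(\gamma\,r^km_k+C\sum_{j\ne k}r^jm_j\Big).
\]
For small $r$ the first term on the right can be absorbed. Thus there are $r_0>0$ and $\Lambda\ge1$, depending only on $s,\kappa,q$, such that
\begin{equation}\label{e.dom}
r^km_k\le\Lambda\max_{j\ne k}r^jm_j\qquad\text{for }0<r\le r_0\text{ and }1\le k\le s .
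\end{equation}

Consider the values $r=r_0(2\Lambda^2)^{-n}$ with $0\le n\le(s+1)^2$. If $j\ne k$ and $m_j,m_k>0$, then the ratio $r^jm_j/(r^km_k)$ lies in $[\Lambda^{-1},\Lambda]$ for at most one of these values. There are more values than pairs, so for one of them no ratio lies in this interval. For that $r$, the largest of $m_0,rm_1,\dots,r^sm_s$ is greater than $\Lambda$ times each of the others. By \eqref{e.dom}, the largest must be $m_0$. Hence $m_k\le r^{-k}m_0\le Cm_0$.
\end{proof}

\begin{corollary}\label{c.first}
Let $T>0$. There is a linear map $X\mapsto\psi^X_T$ from $\gcm$ to $\bigcap_{p<\infty}L^p(\nu_T)$ such that
\[
\int\tilde XF\,d\nu_T=\int F\psi^X_T\,d\nu_T\quad(F\in\cD),\qquad \|\psi_T^X\|_p\le C(1+T^{-s/2})|X| .
\]
Moreover,
\begin{equation}\label{e.TV}
\|y\nu_T-z\nu_T\|_{TV}\le C(1+T^{-s/2})\,|z^{-1}y|,\qquad y,z\in G_{CM}.
\end{equation}
\end{corollary}

\begin{proof}
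Let $\check F(x)=F(x^{-1})$. Invariance under inversion gives $\int\tilde XF\,d\nu_T=-\tilde XP_T\check F(\e)$. By Theorem \ref{t.first}, this functional of $F$ is bounded in the norm of $L^q(\nu_T)$. Since $\cD$ is dense in $L^q(\nu_T)$, it is represented by a unique $\psi^X_T\in L^p(\nu_T)$. Uniqueness shows that $\psi_T^X$ is linear in $X$ and independent of $p$.

In \eqref{e.TV} we may take $z=\e$. For bounded $F\in\cD$,
\[
P_TF(y)-P_TF(\e)=\int_0^1(\tilde yP_TF)(ry)\,dr .
\]
Now apply Theorem \ref{t.first}. Bounded smooth cylinder functions suffice to compute the total variation norm.
\end{proof}

\section{Integration by parts of all orders}\label{s.ibp}

We continue to assume $\kappa<\infty$, and fix $2\le p<\infty$. For $0\le a\le1$, let $\cP_{a,n}(E)$ consist of those $U\in L^p(\mathbb P;E)$ with the following property: for almost every path $B|_{[0,a]}$, the variable $U$ lies in the chaoses of order at most $n$ of the increments of $B$ on $[a,1]$. These spaces are closed in $L^p$, and they increase with $a$ and with $n$.

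\begin{lemma}\label{l.block}
Let $0\le a<a'\le1$ and $U\in\cP_{a,n}(\gcm)$. There is $\Psi\in\cP_{a',n+s}(\R)$ such that
\[
\E[(\tilde UF)(g_1)]=\E[\Psi\,F(g_1)]\quad(F\in\cD),\qquad\|\Psi\|_p\le C\|U\|_p ,
\]
where $C$ also depends on $a'-a$.
\end{lemma}

\begin{proof}
Divide $[a,a']$ into $n+1$ intervals $J_0,\dots,J_n$ of equal length $\theta$. Let $E_l$ be the operator that integrates out the increments of $B$ on $J_l$. A multiple integral of order at most $n$ is a sum of terms each of which involves at most $n$ of these intervals. Hence $\prod_l(I-E_l)U=0$, and so
\[
U=\sum_{l=0}^nU_l,\qquad U_l=E_l\prod_{j<l}(I-E_j)U .
\]
Here $U_l\in\cP_{a,n}(\gcm)$ and $\|U_l\|_p\le2^n\|U\|_p$, and $U_l$ does not depend on the increments on $J_l$. It is enough to treat one $U_l$.

Let $J_l=[r,t]$, and write $g_1=xzy$ with $x=g_r$, $z=g_r^{-1}g_t$ and $y=g_t^{-1}g_1$. Then
\[
g_1\cdot\varepsilon U_l=x\,(z\cdot\varepsilon Y)\,y,\qquad Y=\Ad_yU_l .
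\]
Apply Lemma \ref{l.chaos} and hypercontractivity conditionally on $B|_{[0,t]}$. We find that $Y\in\cP_{t,n+s}(\gcm)$ and $\|Y\|_p\le C\|U_l\|_p$.

The variable $z$ has law $\nu_\theta$ and is independent of $(x,y,Y)$. Take an orthonormal basis $\{f_\alpha\}$ of $\gcm$ and put
\[
\Psi_l=\sum_\alpha\langle Y,f_\alpha\rangle\,\psi_\theta^{f_\alpha}(z).
\]
We use Corollary \ref{c.first} conditionally on $(x,y,Y)$. It shows that the series converges in $L^p$, that $\|\Psi_l\|_p\le C\|Y\|_p$, and that $\E[(\tilde U_lF)(g_1)]=\E[\Psi_lF(g_1)]$. Each term of the series lies in $\cP_{t,n+s}(\R)$, because $z$ is a function of $B|_{[0,t]}$. So $\Psi_l\in\cP_{a',n+s}(\R)$.
\end{proof}

The weight $\Psi$ is still polynomial in the increments after time $a'$. The lemma can therefore be applied again on a later interval, and no weight ever has to be differentiated.

\begin{theorem}[Integration by parts]\label{t.ibp}
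Suppose $\kappa<\infty$. Let $T>0$ and $X_j\in H_{k_j}$ for $1\le j\le m$. There is a function $\psi=\psi_T^{X_1,\dots,X_m}$ such that
\[
\int\tilde X_1\cdots\tilde X_mF\,d\nu_T=\int F\psi\,d\nu_T\qquad(F\in\cD),
\]
and for every $p<\infty$,
\[
\|\psi\|_{L^p(\nu_T)}\le C(s,\kappa,m,p)\prod_{j=1}^mT^{-k_j/2}|X_j| .
\]
The same statement holds for the right-invariant fields $\hat X_j$.
\end{theorem}

\begin{proof}
By dilation we may take $T=1$. Put $\Psi_0=1$. Given $\Psi_{j-1}\in\cP_{(j-1)/m,\,(j-1)s}(\R)$, apply Lemma \ref{l.block} on $[(j-1)/m,j/m]$ with $U=\Psi_{j-1}X_j$. We obtain $\Psi_j\in\cP_{j/m,\,js}(\R)$ such that $\|\Psi_j\|_p\le C|X_j|\,\|\Psi_{j-1}\|_p$ and
\[
\E[\Psi_{j-1}\,(\tilde X_j\cdots\tilde X_mF)(g_1)]=\E[\Psi_j\,(\tilde X_{j+1}\cdots\tilde X_mF)(g_1)].
\]
Define $\psi(g_1)=\E[\Psi_m\mid g_1]$. The formula determines $\psi$, so $\psi$ does not depend on $p$. Inversion gives the right-invariant version.
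\end{proof}

\section{Gradient bounds and the Poincar\'e inequality}\label{s.poin}

\begin{theorem}\label{t.equiv}
For every Carnot group $G$ over $(W,H,\mu)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa<\infty$.
\item[(b)] For every $q>1$ there is $K_q$ such that \eqref{e.grad} holds for all $t>0$ and $F\in\cD$.
\item[(c)] There is $C_P$ such that \eqref{e.poin} holds for all $t>0$ and $F\in\cD$.
\end{enumerate}
The optimal constants satisfy $K_q\le C(s,\kappa,q)$, $C_P\le K_2^2$, and $\kappa\le C(s)\,C_P^{s+1}$.
\end{theorem}

For the first implication we follow \cite{DM,Mel08}: a right-invariant field is written in terms of left-invariant horizontal ones, and all derivatives but one are integrated by parts. Lemma \ref{l.block} allows this to be done with no loss in the dimension.

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c)]
We may take $q\le2$ and $t=1$, and work at $\e$. Let $p$ be conjugate to $q$ and let $h\in H$ be a unit vector. Then
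\[
\tilde hP_1F(\e)=\sum_{k=1}^s\E[(\tilde U^{(k)}F)(g_1)],\qquad U=b_{0,1}h .
\]
By Lemma \ref{l.chaos}, $U\in\cP_s(\gcm)$ and $\|U\|_2\le C$. Fix $k$. Lift $U^{(k)}$ to $H^{\otimes k}$ by the linear isometry that inverts $\pi_k$ on $(\ker\pi_k)^\perp$, and use \eqref{e.lift}. By hypercontractivity, we obtain the case $j=k$ of the following representation:
\begin{equation}\label{e.rep}
\E[(\tilde U^{(k)}F)(g_1)]=\sum_{|I|=j}\E[\Psi_I\,(\tilde e_IF)(g_1)],\qquad\sum_{|I|=j}\|\Psi_I\|_p^2\le C,
\end{equation}
where $\Psi_I\in\cP_{(k-j)/k,\,(k-j+1)s}(\R)$ and $|I|$ is the length of $I$. The sum converges absolutely because $\E|\nabla^jF(g_1)|^2<\infty$.

Suppose that \eqref{e.rep} holds for some $j\ge2$. For $I'$ of length $j-1$ put $U_{I'}=\sum_i\Psi_{(i,I')}e_i$. Since $p\ge2$, Minkowski's inequality gives $\|U_{I'}\|_p^2\le\sum_i\|\Psi_{(i,I')}\|_p^2$. Apply Lemma \ref{l.block} to $U_{I'}$ and the function $\tilde e_{I'}F$, on the next time interval of length $1/k$. This gives \eqref{e.rep} for $j-1$.

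When $j=1$, the inequalities of H\"older and Minkowski bound \eqref{e.rep} by
\[
\Big(\sum_i\|\Psi_i\|_p^2\Big)^{1/2}\|\nabla F\|_{L^q(\nu_1)}\le C\|\nabla F\|_{L^q(\nu_1)}.
\]
This proves (b). By (B2), the case $q=2$ of (b) implies
\[
\Var_{\nu_t}(F)=\int_0^tP_r|\nabla P_{t-r}F|^2(\e)\,dr\le K_2^2\,t\,P_t|\nabla F|^2(\e),
\]
which is (c).
\end{proof}

For the converse we iterate the Poincar\'e inequality on a polynomial, a device familiar from higher-order concentration inequalities \cite{AW}. The polynomial is chosen so that all of its nonconstant horizontal derivatives have mean zero. One of its Wiener chaos components then detects the difference between $L$ and $\hat L$.

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
In this proof $C$ depends only on $s$. Testing with linear functions on $W$ shows that $C_P\ge1$. Fix $1\le k<s$ and functionals $\lambda_i\in W_{k+1}^*$, all but finitely many of them zero. Put
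\[
\varphi(x)=\sum_i\langle x^{(1)},e_i\rangle\,\lambda_i(x^{(k+1)}),\qquad F=e^{-\hat L/2}\varphi .
\]
The polynomial $\varphi$ is homogeneous of degree $m=k+2$.

\emph{An upper bound for $F$.} By (B2), $\E F(g_1x)=\varphi(x)$. Differentiating in $x$ gives $\E\nabla^jF(g_1)=\nabla^j\varphi(\e)$, which vanishes for $j<m$. The tensor $\nabla^mF$ is constant and equals $\nabla^m\varphi(\e)$. Applying (c) to each component of $\nabla^jF$ for $j=0,\dots,m-1$, we get
\[
\|F\|^2_{L^2(\nu_1)}\le C_P^m\,|\nabla^m\varphi(\e)|^2 .
\]
For $\lambda\in W_{k+1}^*$, the Baker--Campbell--Hausdorff formula expresses $\nabla^{k+1}\lambda(\e)$ as a universal linear combination of permutations of the tensor $\lambda\circ\pi_{k+1}$. Thus $|\nabla^{k+1}\lambda(\e)|\le C|\lambda|_*$. In the Leibniz expansion of $\nabla^m\varphi(\e)$, exactly one derivative falls on the factor $\langle x^{(1)},e_i\rangle$. Therefore
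\begin{equation}\label{e.upper}
\|F\|^2_{L^2(\nu_1)}\le C\,C_P^m\sum_i|\lambda_i|_*^2 .
\end{equation}

\emph{A lower bound for $F$.} Iterating (B2), we see that the $k$th chaos component of $F(g_1)$ has the kernel
\[
f_I(t_1,\dots,t_k)=\big(P_{t_1}\tilde e_{i_1}P_{t_2-t_1}\cdots\tilde e_{i_k}P_{1-t_k}F\big)(\e)
\]
on the simplex $0\le t_1\le\dots\le t_k\le1$. Since $F$ has degree at most $k+2$ and $P_t=e^{tL/2}$, each $f_I$ is an affine function. All norms on affine functions of $k$ variables are equivalent, so
\[
|\nabla^kP_1F(\e)|^2=\sum_If_I(0)^2\le C\sum_I\int f_I^2\le C\|F\|^2_{L^2(\nu_1)} .
\]
By \eqref{e.lift}, it follows that
\begin{equation}\label{e.lower}
|\tilde XP_1F(\e)|\le C\,|X|\,\|F\|_{L^2(\nu_1)},\qquad X\in H_k .
\end{equation}

We compute the left side. The part of $P_1F=e^{L/2}e^{-\hat L/2}\varphi$ of degree $k$ is $\frac12(L-\hat L)\varphi$. The operator $\hat L$ commutes with $\tilde X$, and it agrees with $L$ at the point $\e$. Hence
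\[
\tilde XP_1F(\e)=\frac12[\tilde X,L]\varphi(\e)=\frac12\sum_i\Big(\widetilde{[X,e_i]}\,\tilde e_i+\tilde e_i\,\widetilde{[X,e_i]}\Big)\varphi(\e)=\sum_i\lambda_i([X,e_i]).
\]
The last step uses that $\frac12(\tilde Y\tilde Z+\tilde Z\tilde Y)\varphi(\e)$ is the ordinary second derivative $\partial_Y\partial_Z\varphi(0)$.

Combining this with \eqref{e.upper} and \eqref{e.lower} gives
\[
\Big|\sum_i\lambda_i([X,e_i])\Big|^2\le C\,C_P^{k+2}\,|X|^2\sum_i|\lambda_i|_*^2 .
\]
The restrictions of elements of $W_{k+1}^*$ are dense in $H_{k+1}^*$, because $H_{k+1}$ embeds injectively in $W_{k+1}$. So $\sum_i|[e_i,X]|^2\le C\,C_P^{k+2}|X|^2$ for $X\in H_k$. The layers are orthogonal and $H_s$ is central, and therefore $\kappa\le C\,C_P^{s+1}$.
\end{proof}

\section{The Cameron--Martin theorem}\label{s.CM}

\begin{theorem}\label{t.CM}
Suppose $\kappa<\infty$, and let $T>0$.
\begin{enumerate}
\item If $y\in G_{CM}$, then $y\nu_T$ and $\nu_Ty$ are equivalent to $\nu_T$.
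\item If $y\in G\setminus G_{CM}$, then $y\nu_T$ and $\nu_Ty$ are singular to $\nu_T$.
\item If $A$ is a Borel set and $\nu_T(A\triangle yA)=0$ for all $y\in G_{CM}$, then $\nu_T(A)$ is $0$ or $1$. The same holds for right translations.
\end{enumerate}
\end{theorem}

\begin{proof}
By dilation and inversion, it suffices to treat left translations of $\nu=\nu_1$.

(1) First let $h\in H$. For $0<\theta\le1/2$, shift $B$ by the path $t\mapsto(t\wedge\theta)h/\theta$, and let $\nu^\theta$ be the law of the resulting endpoint at time $1$. The classical Cameron--Martin theorem gives $\nu^\theta\ll\nu$. Put $g'=g_\theta^{-1}g_1$. By (B3), the shifted endpoint is $g_\theta\,y_\theta\,g'$, while $hg_1=g_\theta\,z_\theta\,g'$, where
\[
y_\theta=\mathcal I\big([0,1]\ni r\mapsto b_{r\theta,\theta}h\big),\qquad z_\theta=b_{0,\theta}h .
\]
By \eqref{e.small} and the continuity of $\mathcal I$, both $y_\theta$ and $z_\theta$ converge to $h$ in $G_{CM}$, in probability, as $\theta\to0$. The variable $g'$ has law $\nu_{1-\theta}$ and is independent of $(g_\theta,y_\theta,z_\theta)$. So \eqref{e.TV} gives
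\[
\|\nu^\theta-h\nu\|_{TV}\le C\,\E\min\big(1,|z_\theta^{-1}y_\theta|\big)\longrightarrow0 .
\]
Hence $h\nu\ll\nu$.

The set of $y\in G_{CM}$ with $y\nu\ll\nu$ is closed under products. It contains $H$, so by Chow's theorem it contains each finite-dimensional group $G_N$. It is closed in $G_{CM}$ by \eqref{e.TV}, and $\bigcup_NG_N$ is dense in $G_{CM}$. Thus it is all of $G_{CM}$. Applying this to $y$ and to $y^{-1}$ gives equivalence.

(2) We first show that
\begin{equation}\label{e.lin}
\|\lambda(g_1)\|_2\le C|\lambda|_*,\qquad\lambda\in\g^* .
\end{equation}
The variable $u=\nabla\lambda(g_1)$ belongs to $\cP_s(H)$, and $|u|^2=\lambda(\Phi(\ad_{g_1})u)$. By nilpotency, $\Phi(\ad_{g_1})$ is a universal polynomial in $\Ad_{g_1}=b_{0,1}^{-1}$. Repeated use of Lemma \ref{l.chaos} gives $\|u\|_2^2\le C|\lambda|_*\|u\|_2$. Also $\E\lambda(g_1)=0$, by invariance under inversion. So \eqref{e.lin} follows from the Poincar\'e inequality.

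Let $k$ be the least index with $y^{(k)}\notin H_k$. Write $y=zy'$, where $z=y^{(1)}+\dots+y^{(k-1)}\in G_{CM}$. The layers of $y'$ below $k$ vanish, and its $k$th layer is $y^{(k)}$. Consequently
\[
(y'x)^{(k)}=y^{(k)}+x^{(k)},\qquad x\in G .
\]
The functional $\lambda\mapsto\lambda(y^{(k)})$ on $W_k^*$ is unbounded for $|\cdot|_*$, since otherwise the Riesz theorem would put $y^{(k)}$ in $H_k$. Choose $\lambda_n\in W_k^*$ with $\lambda_n(y^{(k)})=1$ and $|\lambda_n|_*\le2^{-n}$. By \eqref{e.lin}, $\lambda_n(x^{(k)})$ tends to $0$ for $\nu$-almost every $x$. It therefore tends to $1$ for $y'\nu$-almost every $x$. Thus $y'\nu\perp\nu$, which gives $y\nu\perp z\nu$. By (1), $z\nu$ is equivalent to $\nu$.

(3) Fix $0<t<1$, and put $\phi=P_{1-t}1_A$ and $b=b_{0,t}$. By \eqref{e.TV}, the map $z\mapsto\phi(xz)$ is continuous on $G_{CM}$ for every $x\in G$. For each $y\in G_{CM}$, the hypothesis gives
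\begin{equation}\label{e.inv}
\phi(g_t\cdot by)=\phi(yg_t)=\phi(g_t)\quad\text{almost surely}.
\end{equation}
Let $E_n$ be increasing finite-dimensional subspaces with dense union in $\gcm$. Almost surely $b$ maps $E_n$ linearly into $\gcm$. By continuity, \eqref{e.inv} holds for all $y\in E_n$ outside a single null set.

Given $z\in\gcm$, let $Y_n$ be the orthogonal projection of $b^{-1}z$ onto $E_n$. Two applications of Lemma \ref{l.chaos} show that $bY_n\to z$ in $L^2(\mathbb P;\gcm)$. Taking $y=Y_n$ in \eqref{e.inv}, we obtain $\phi(g_tz)=\phi(g_t)$ almost surely. By separability and continuity, this holds for all $z\in G_{CM}$ outside a single null set.

By (B3) and Lemma \ref{l.chaos}, a Cameron--Martin shift of $B$ multiplies $g_t$ on the right by a random element of $G_{CM}$. Hence $\phi(g_t)$ is almost surely invariant under each such shift. It is constant by the Gaussian zero-one law \cite[Section 2.5]{Bog}. Finally, $\phi(g_t)\to1_A(g_1)$ as $t\uparrow1$, by martingale convergence.
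\end{proof}

\begin{remark}
The group $G_{CM}$ can be strictly larger than the set of points at finite Carnot--Carath\'eodory distance from $\e$. In a countable product of Heisenberg groups, the center of $G_{CM}$ is $\ell^2$, while the central points at finite distance form $\ell^1$. So part (1) covers translations to which a Harnack inequality in that distance does not apply.
\end{remark}

\section{Heat kernel measures singular to all their translates}\label{s.sing}

Consider the graph groups of Example \ref{ex.graph} with $s=2$. A point of $G$ is a pair $(x,z)$, where $z$ is a skew-symmetric array supported on the edges. On each edge, $[x,x']_{ij}=x_ix'_j-x_jx_i'$. These groups satisfy H\"ormander's condition, and the complete graph gives the free step-two group.

\begin{theorem}\label{t.sing}
Suppose that every vertex has infinite degree. Then the path $B|_{[0,1]}$ is almost surely a Borel function of $g_1$. Moreover, $y\nu_1\perp\nu_1$ and $\nu_1y\perp\nu_1$ for every $y\ne\e$.
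\end{theorem}

In finite dimensions, Le Jan and Qian \cite{LQ} recover a Brownian path from its iterated integrals of all orders. Here the first two orders suffice.

\begin{proof}
We have $g_1=(B_1,Z)$, where on each edge
\[
Z_{ij}=\frac12\int_0^1(B^i\,dB^j-B^j\,dB^i)=\int_0^1\Big(B^i_t-\frac12B^i_1\Big)dB^j_t .
\]
Define polynomials by $p_0=1$ and $p_{m+1}(r)=\int_r^1p_m-\frac12\int_0^1p_m$. Then $p_m$ has degree exactly $m$, and for $j$ adjacent to $i$,
\[
\E\Big[Z_{ij}\int_0^1p_m\,dB^j\ \Big|\ B^i\Big]=\int_0^1\Big(B^i_t-\frac12B^i_1\Big)p_m(t)\,dt=\int_0^1p_{m+1}\,dB^i .
\]
Let $N_n(i)$ be the set of the first $n$ neighbors of $i$. Define Borel functions on $G$ by
\[
v_i^0(x,z)=x_i,\qquad v_i^{m+1}(x,z)=\lim_{n\to\infty}\frac1n\sum_{j\in N_n(i)}z_{ij}\,v_j^m(x,z),
\]
with the value $0$ where the limit does not exist. Use induction on $m$ and the law of large numbers, conditionally on $B^i$. This gives
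\begin{equation}\label{e.rec}
v_i^m(g_1)=\int_0^1p_m\,dB^i\quad\text{almost surely}.
\end{equation}
Polynomials are dense in $L^2[0,1]$, so these variables determine the path. This is the first assertion.

Now let $y=(h,c)\ne\e$, so that $yg_1=(h+B_1,\ c+Z+\frac12[h,B_1])$. If $h\notin\ell^2$, the first components already have singular laws.

Suppose that $h\in\ell^2$ and $c\notin\ell^2$. Choose finitely supported functionals $\lambda_n$ of the array, with $\lambda_n(c)=1$ and $\ell^2$ norm at most $2^{-n}$. The $Z_{ij}$ with $i<j$ are orthogonal and have variance $1/4$. So $\lambda_n(Z)$ and $\lambda_n([h,B_1])$ are $O(2^{-n})$ in $L^2$. Thus $\lambda_n(z)$ tends to $0$ almost surely under $\nu_1$, and to $1$ almost surely under $y\nu_1$.

It remains to treat the case where $h$ and $c$ are both square summable. We claim that
\begin{equation}\label{e.rec2}
v_i^m(yg_1)=\int_0^1p_m\,dB^i+h_i\,p_m(0)\quad\text{almost surely}.
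\end{equation}
This is clear for $m=0$. If it holds for $m$, then $v_i^{m+1}(yg_1)$ is the limit of the averages over $j\in N_n(i)$ of
\[
\Big(Z_{ij}+\frac12h_iB^j_1+c_{ij}-\frac12h_jB^i_1\Big)\Big(\int_0^1p_m\,dB^j+h_jp_m(0)\Big).
\]
By the Cauchy--Schwarz inequality, the terms containing $c_{ij}$ or $h_j$ do not contribute to the limit. The remaining terms give $\int_0^1p_{m+1}\,dB^i+\frac12h_i\int_0^1p_m$. Since $\frac12\int_0^1p_m=p_{m+1}(0)$, this proves \eqref{e.rec2}.

If some $h_i\ne0$, choose polynomials $q_n$ with $q_n(0)=1$ and $\|q_n\|_{L^2[0,1]}\le2^{-n}$, and expand them in the basis $\{p_m\}$. By \eqref{e.rec} and \eqref{e.rec2}, the corresponding linear combinations of the $v_i^m$ tend to $0$ almost surely under $\nu_1$, and to $h_i$ almost surely under $y\nu_1$.

If $h=0$, then some $c_{ij}\ne0$. By the first assertion, there is a Borel function $\Theta$ of the family $v=(v_l^m)$ such that $z_{ij}=\Theta(v)$ almost surely under $\nu_1$. By \eqref{e.rec2} we have $v(yg_1)=v(g_1)$. Hence $z_{ij}=\Theta(v)+c_{ij}$ almost surely under $y\nu_1$.

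In every case $y\nu_1\perp\nu_1$. Right translations follow by inversion.
\end{proof}

\section{Conclusion}

The smoothness theory of \cite{DEM} extends to Carnot groups of every step with infinite-dimensional center, provided $\kappa<\infty$. By Remark \ref{r.ricci} and Theorem \ref{t.equiv}, this is a lower Ricci bound for a Riemannian metric determined by the horizontal structure, and it is equivalent to a spectral gap for the heat kernel measure.

Three questions are left open. First, we have shown that $\kappa<\infty$ is necessary for quasi-invariance only within the class of step-two groups of regular graphs, and we do not characterize quasi-invariance alone. Second, our proof of equivalence gives no $L^p$ bounds with $p>1$ for the densities $d(y\nu_T)/d\nu_T$. Third, we do not know whether $\kappa<\infty$ implies \eqref{e.grad} with $q=1$. That would add the logarithmic Sobolev inequality to the equivalent conditions of Theorem \ref{t.equiv}.

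\end{document}
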